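\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\fg{\mathfrak g}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fc{\mathfrak c}
\def\fz{\mathfrak z}
\def\cA{\mathcal A}
\def\cF{\mathcal F}
\def\cS{\mathcal S}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\ch{\operatorname{ch}}
\def\tr{\operatorname{tr}}
\def\str{\operatorname{str}}
\def\End{\operatorname{End}}

\begin{document}
\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{1cm}
\begin{center}
{\Large\bf Rectangular $W$-algebras as parafermions for
$\widehat{sl}(n|m)$ and $\widehat{osp}(m|n)$ at fractional level.}
\end{center}
\vspace{3cm}
\begin{abstract}
At every boundary admissible level $k=(n-m)(\frac1u-1)$, $u\ge2$, the $2nm$
fermionic currents of $\widehat{sl}(n|m)$ are proved to factorise into a free
boson exponential, a fundamental field of $\widehat{sl}(n)$ and a lowest weight
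field of a simple rectangular $W$-algebra of $sl(m(u-1))$. The whole vacuum
module is decomposed accordingly, and the same is done for $\widehat{osp}(m|n)$
when $u$ is odd. This establishes, at these levels, a coset realisation proposed
by Creutzig and Hikida. The representation of $\widehat{sl}(2|1)$ by $\Z_{u-1}$
parafermions is the case $n=2$, $m=1$.
\end{abstract}
\end{titlepage}

Affine superalgebras at fractional level, which were studied early on in
connection with non critical strings, can have unexpectedly simple cosets.
Starting from the character decompositions of \cite{HT}, Bowcock, Hayes and
Taormina \cite{BHT} wrote the odd currents of $\widehat{sl}(2|1)$ at level
$\frac1u-1$ as products of an $\widehat{sl}(2)$ doublet, a vertex operator and a
spin field of the $\Z_{u-1}$ parafermion theory. They checked the operator
products for $u=3$. The construction was carried to other levels of
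$\widehat{sl}(2|1)$ in \cite{BFST,CG}, and the irreducible weight modules are now
known at all its admissible levels \cite{CFGR}.

In higher rank, the cosets of $\widehat{sl}(n|1)$ and $\widehat{osp}(1|n)$ by
their even subalgebras are governed by the trialities of \cite{GR,CL1,CL2}.
Branching rules are given in \cite{CLNS} at generic level, and in \cite{CGL} for
$\widehat{osp}(1|n)$ at admissible level. The trialities rest on universal
$W_\infty$-algebras with at most one generator of each spin, whereas the coset of
$\widehat{sl}(n|m)$ by $\widehat{gl}(n)$ has matrices of generators. Creutzig and
Hikida \cite[App.~D]{CH} proposed that this coset realises a rectangular
$W$-algebra, on the evidence of central charges and fields of low spin; see
\cite{CHU} for cosets of orthogonal and symplectic type. We know of no earlier
proof for general $m$. Here we prove their proposal at the boundary admissible
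levels, together with an orthosymplectic counterpart. We also obtain the full
branching rule, and with it the representation of \cite{BHT} in arbitrary rank.

We treat two series together, called A and C. In both, $n,m\ge1$ and $u\ge2$ are
integers, and we put $r=u-1$ and $N=mr$. The even part of the superalgebra $\fg$
is $\fg_0=\fa\oplus\fz\oplus\fc$, and $\fb$ is an auxiliary Lie algebra:
\begin{equation}
\begin{array}{c|c|ccc|c|c|c}
 &\fg&\fa&\fz&\fc&\fb&h^\vee&p\\ \hline
{\rm A}&sl(n|m)&sl(n)&\C&sl(m)&sl(N)&n-m&n+N\\[1mm]
{\rm C}&osp(m|n)&sp(n)&0&so(m)&sp(N)&\frac{n-m}2+1&\frac{n+N}2+1
\end{array}
\end{equation}
In case C, $n$ is even and $u$ is odd, and the odd part is
$\fg_1=\C^n\otimes\C^m$. In case A, $\fg_1$ is the sum of $\C^n\otimes\C^m$, with
$\fz$-charge one, and its dual. Levels refer to the trace form of the defining
representation, which for $\fg$ is $\str=\tr_{\C^n}-\tr_{\C^m}$. We take
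\begin{equation}
k=h^\vee\Bigl(\frac1u-1\Bigr),\qquad \gcd(p,u)=1 .
\label{level}
\end{equation}
The last condition says that $u$ is prime to $n-m$ in case A and to $n-m+2$ in
case C, so that $k$ is a non-zero boundary admissible level.

Let $L_k(\fg)$ be the irreducible vacuum module. Its character, the trace of
$q^{L_0}g$ with $g$ in a maximal torus, is known from the work of Gorelik and Kac
(\cite{GK15}, \cite[\S10.4]{GK25}; see also \cite{KRW,KW17}) to be
\begin{equation}
\ch L_k(\fg)=\prod_{i\ge1,\ u\nmid i}
\frac{\det_{\fg_1}(1+q^ig)}{\det_{\fg_0}(1-q^ig)} .
\label{vac}
\end{equation}
To decompose this module, we give $\hat\fb$ the level $\ell$ defined by
\begin{equation}
\ell+h^\vee_\fb=k+h^\vee_\fa=\frac pu=:\psi .
\end{equation}
Both $\hat\fa_k$ and $\hat\fb_\ell$ are then admissible. Their modules will be
labelled by $P_{n,N}$ and $P_{N,n}$ respectively, where
\begin{equation}
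P_{n,N}=\begin{cases}
\{\lambda\in\Z^n:\ \lambda_1\ge\dots\ge\lambda_n\ge\lambda_1-N\}&({\rm A}),\\
\{\lambda\in\Z^{n/2}:\ \frac N2\ge\lambda_1\ge\dots\ge\lambda_{n/2}\ge0\}&({\rm C}).
\end{cases}
\end{equation}
Write $|\lambda|=\sum\lambda_i$ and $\square=(1,0,\dots,0)$. Transposition of
diagrams, $\lambda\mapsto\lambda^t$, is a bijection $P_{n,N}\to P_{N,n}$
preserving $|\lambda|$. In case A it is defined by extending $\lambda$ through
$\lambda_{i+n}=\lambda_i-N$ and setting $\lambda^t_j=\max\{i:\lambda_i\ge j\}$.
The content $j-i$ of the box in row $i$ and column $j$ is then defined modulo
$p$. In both cases transposition changes the sign of contents.

We denote the irreducible highest weight modules of $\hat\fa_k$ and
$\hat\fb_\ell$ by $L^\fa_\lambda$ and $L^\fb_\mu$. In case A, $\phi$ is a free
boson with $\phi(z)\phi(w)\sim-\ln(z-w)$, and $\pi_j$ is the Fock module generated
by $e^{ij\gamma\phi}$, where $\gamma=\sqrt{u/(nN)}$. In case C there is no boson
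and $\pi_j=\C$.

Finally, write $\C^N=\C^m\otimes\C^r$, and let $(e,2x,f)$ be an $sl(2)$ triple
acting irreducibly on $\C^r$. It lies in $\fb$, since $r$ is even in case C, and
its centraliser is $\fc$. Let $H_f$ be the quantum Hamiltonian reduction with
respect to $f$ \cite{KRW}, and put $W_\mu=H_f(L^\fb_\mu)$. Thus $W=W_0$ is a
rectangular $W$-algebra, attached to $m$ Jordan blocks of size $u-1$. Our result
is the following.

\medskip\noindent
{\em At the levels \eqref{level}, the commutant of $\hat\fa\oplus\hat\fz$ in
$L_k(\fg)$ is the vertex algebra $W$, which is simple. As a module for
$L^\fa_0\otimes\pi_0\otimes W$,}
\begin{equation}
L_k(\fg)\ \cong\ \bigoplus_{\lambda\in P_{n,N}}
L^\fa_\lambda\otimes\pi_{|\lambda|}\otimes W_{\lambda^t}.
\label{main}
\end{equation}

\medskip
The central charges offer a first check. In case A the formula of \cite{KRW}
gives
\begin{equation}
c_W=rm^2-1-\frac{N(N^2-1)}\psi+N(r^2-1)(2m-\psi),
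\end{equation}
and one finds
\begin{equation}
\frac{k(n^2-1)}\psi+1+c_W=-r\bigl((n-m)^2-1\bigr)
=\frac{k\,{\rm sdim}\,\fg}{k+h^\vee}.
\end{equation}

The fermionic currents lie in the term $\lambda=\square$ of \eqref{main} and its
conjugate. Let $T\subset\C^N$ and $T'\subset(\C^N)^*$ be the $m$-dimensional
subspaces on which $x$ takes its largest eigenvalue $\frac{r-1}2$. Vectors
$v\in T$ and $v'\in T'$ give lowest weight fields $\sigma_v$ and
$\sigma^\dagger_{v'}$ for $W$. Vectors $\xi\in\C^n$ and $\xi'\in(\C^n)^*$ give
primary fields $\Delta_\xi$ and $\Delta^\dagger_{\xi'}$ for $\hat\fa_k$. We shall
see that, up to normalisation, the odd currents are
\begin{equation}
\begin{array}{lll}
j_{\xi v}=\Delta_\xi\,:\!e^{i\gamma\phi}\!:\,\sigma_v,\quad&
j'_{\xi'v'}=\Delta^\dagger_{\xi'}\,:\!e^{-i\gamma\phi}\!:\,\sigma^\dagger_{v'}
\quad&({\rm A}),\\[2mm]
j_{\xi v}=\Delta_\xi\,\sigma_v&&({\rm C}).
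\end{array}
\label{currents}
\end{equation}
As usual, each product stands for a sum over the fusion channels between the
terms of \eqref{main}. In case C the symplectic forms identify $j'$ with $j$. The
factors have conformal weights
\begin{equation}
\begin{array}{llll}
h_\Delta=\dfrac{n^2-1}{2n\psi},\ &h_\phi=\dfrac u{2nN},\ &
h_\sigma=\dfrac{N^2-1}{2N\psi}-\dfrac{r-1}2\quad&({\rm A}),\\[4mm]
h_\Delta=\dfrac{n+1}{4\psi},&h_\phi=0,&
h_\sigma=\dfrac{N+1}{4\psi}-\dfrac{r-1}2&({\rm C}),
\end{array}
\label{weights}
\end{equation}
and $h_\Delta+h_\phi+h_\sigma=\frac u2-\frac{r-1}2=1$.

The proof has four steps. We establish a level-rank duality between $\hat\fa_k$
and $\hat\fb_\ell$. We use it to glue them into a vertex superalgebra $\cF$ with
fermionic fields of weight $u/2$. We show that $H_f(\cF)$ has the character
\eqref{vac}. Lastly we identify its currents by a Knizhnik--Zamolodchikov
equation. The idea of gluing two affine algebras and then reducing one of them
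goes back to \cite{BFST,CG}.

\medskip
{\em The first step is the level-rank duality.} In case A, an equivalence of this
kind was obtained in \cite{CGY} for $u$ prime to $pnN$; see also \cite{LW}. We
give an argument for both cases, based on the method of \cite{KWe} and on the
level-rank symmetry of skein categories \cite{Bl,BB}.

The ordinary modules of $L^\fa_0$ are completely reducible, and the irreducible
ones are the $L^\fa_\lambda$ \cite{Ar16}. Under the fusion product $\boxtimes$ they
form a ribbon category with twist $e^{2\pi iL_0}$ (\cite{CHY,Cr,EP}; see
\cite[Cor.~A.3]{CFKLN}). The same holds for $\fb$, for Fock modules of real
momentum \cite{CKLR}, and for products of these categories \cite{CKM}.

In case C put $X_\lambda=L^\fa_\lambda$ and $Y_\mu=L^\fb_\mu$. In case A we pass
from $sl$ to $gl$ with the help of two auxiliary bosons: $X_\lambda$ is
$L^\fa_\lambda$ times the Fock module of momentum $|\lambda|/\sqrt{n\psi}$, and
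$Y_\mu$ is $L^\fb_\mu$ times the Fock module of momentum $|\mu|/\sqrt{N\psi}$. The
$X_\lambda$ and the $Y_\mu$ are the distinct simple objects of semisimple ribbon
categories $\cX$ and $\cY$, graded by $|\lambda|$ and $|\mu|$ modulo 2. The lowest
conformal weight of $X_\lambda$ is $h_\lambda=(\lambda,\lambda+2\rho)/(2\psi)$,
computed in $gl(n)$ or $sp(n)$. Set $X=X_\square$, $Y=Y_\square$ and
\begin{equation}
s=e^{i\pi/\psi},\quad t=s^n\quad({\rm A}),\qquad\qquad
s=e^{i\pi/(2\psi)},\quad t=-s^{n+1}\quad({\rm C}).
\end{equation}
The order of $s^2$ is $p$ in case A and $2p$ in case C.

An intertwining operator between irreducible modules is determined by its
restriction to the lowest weight spaces. The Clebsch--Gordan rule therefore gives
\begin{equation}
X\boxtimes X_\lambda\ \subseteq\ \bigoplus_{\lambda\to\lambda'}X_{\lambda'},
\label{fusion}
\end{equation}
where $\lambda\to\lambda'$ means that $\lambda'\in P_{n,N}$ arises from $\lambda$
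by adding a box (A), or by adding or removing a box (C). When a box of content
$\kappa$ is added, the monodromy on $X_{\lambda'}$ is
\begin{equation}
e^{2\pi i(h_{\lambda'}-h_\lambda-h_\square)}=s^{2\kappa}.
\label{monodromy}
\end{equation}
By skew-symmetry of intertwining operators, the braiding $R$ acts on
$X_{\lambda'}\subset X\boxtimes X$ as $\pm e^{i\pi(h_{\lambda'}-2h_\square)}$. The
sign is the symmetry of $\lambda'$ in $\C^n\otimes\C^n$. So $R$ equals $s$ on
$X_{(2)}$ and $-s^{-1}$ on $X_{(1,1)}$, whenever these occur, and in case C it
equals $t^{-1}$ on $X_0$.

In case A, then, $X$ has twist $t$ and obeys the Homfly relation
\begin{equation}
R-R^{-1}=s-s^{-1}.
\label{homfly}
\end{equation}
In case C we multiply the twist of $\cX$ by $(-1)^{|\lambda|}$, which gives another
ribbon structure. Now $X$ has twist $t$ while $R=t^{-1}$ on $X_0$. Thus $X$ is
symmetrically self-dual, and unoriented tangles can be evaluated on it. We claim
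the Kauffman relation
\begin{equation}
R-R^{-1}=(s-s^{-1})(1-E),
\label{kauffman}
\end{equation}
where $E$ is evaluation followed by coevaluation. The eigenvalues show that
$R-R^{-1}=s-s^{-1}-\beta E$ for some number $\beta$. A quarter turn of the diagrams
exchanges $R$ with $R^{-1}$ and $1$ with $E$. Adding the turned relation to the
original one gives $(s-s^{-1}-\beta)(1+E)=0$. This proves \eqref{kauffman} unless
$X\boxtimes X=X_0$.

Suppose that $X\boxtimes X=X_0$. Fusion with $X$ is then an involution of the
simple objects, and all its monodromies are $\pm1$. The values $n=N=2$ would force
$u=p=3$, so $P_{n,N}$ contains a diagram with two boxes. Fusion with $X$ cannot
send this diagram to $\square$, so it adds a third box, of content $\pm1$ or
$\pm2$. By \eqref{monodromy}, $p$ divides this content, which is impossible. Hence
\eqref{kauffman} holds.

Let $\cS$ be the skein category of framed tangles, oriented in case A and
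unoriented in case C, with the relation \eqref{homfly} or \eqref{kauffman} and
with a curl equal to $t$. These relations fix the value of the unknot. We have
obtained a ribbon functor $\Phi:\cS\to\cX$ sending one strand to $X$. Let
$\bar\cS$ be the quotient of $\cS$ by the negligible morphisms, that is, by the
radical of the trace form. Let $w_d(\lambda)$ count the walks
$0\to\dots\to\lambda$ of length $d$ in $P_{n,N}$. By Wenzl's theorems on the Hecke
and Birman--Murakami--Wenzl algebras \cite{We88,We90} (see also \cite{Bl,BB}), the
endomorphism algebra of $d$ strands in $\bar\cS$ has dimension
$\sum_\lambda w_d(\lambda)^2$. The choice of primitive root $s^2$ is immaterial
here, since the rank of the trace form is invariant under Galois conjugation.

As $\Phi$ preserves traces, its kernel is negligible. Together with
\eqref{fusion}, this gives
\begin{equation}
\sum_\lambda w_d(\lambda)^2\ \le\ \dim\Phi\bigl(\End_\cS(d)\bigr)\ \le\
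\dim\End(X^{\boxtimes d})\ \le\ \sum_\lambda w_d(\lambda)^2 .
\label{squeeze}
\end{equation}
Equality thus holds throughout. By bending and braiding strands, every morphism
space of $\cS$ is identified with some $\End_\cS(d)$, unless both it and its target
in $\cX$ vanish by charge or parity. So $\Phi$ induces a fully faithful functor on
$\bar\cS$.

Moreover, \eqref{squeeze} makes \eqref{fusion} an equality for every $\lambda$
reached by a walk. In case C this is every label. In case A it is every label
with $\lambda_n\ge0$, and the others follow by fusion with the invertible Fock
module $X_{(1,\dots,1)}$ and its dual. Every simple object therefore occurs in a
product of copies of $X$ and $X^*$. We conclude that $\cX$ is equivalent to the
completion of $\bar\cS$ under direct sums and summands.

Now give $\cY$ the new braiding
\begin{equation}
R'_{Y_\mu,Y_\nu}=(-1)^{|\mu||\nu|}\,R^{-1}_{Y_\nu,Y_\mu},
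\label{newbraid}
\end{equation}
with twist $(-1)^{u|\mu|}e^{-2\pi iL_0}$ in case A and $e^{-2\pi iL_0}$ in case C.
We have $s^{n+N}=(-1)^u$ in case A and $s^{n+N+2}=-1$ in case C, so the new twist
of $Y$ is $t$. The eigenvalues of $R'$ on $Y\boxtimes Y$ are $-s^{-1}$, $s$ and, in
case C, $s^{N+1}=t^{-1}$. Transposition identifies the walks in $P_{N,n}$ with
those in $P_{n,N}$. The preceding argument thus applies to $(\cY,R')$, with the
same category $\cS$. It yields a braided equivalence $\tau:\cX\to(\cY,R')$ with
$\tau(X)=Y$.

It remains to see that
\begin{equation}
\tau(X_\lambda)\cong Y_{\lambda^t}.
\label{tau}
\end{equation}
If this holds for $\lambda$, then $\tau$ matches the summands of
$X\boxtimes X_\lambda$ with those of $Y\boxtimes Y_{\lambda^t}$ and inverts the
original monodromies. The boxes which can be added to $\lambda$ have distinct
contents, differing by less than $p$, so \eqref{monodromy} tells them apart.
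Induction on $|\lambda|$ gives \eqref{tau} for all labels reached by a walk. In
case A the remaining labels are reached by fusion with $X^*$. This removes a box,
with monodromy $t^{-2}s^{-2\kappa}$, and the same argument applies.

\medskip
{\em The second step is the gluing.} We use \cite[Main Theorem 1]{CKM}: for a
braid-reversed equivalence $\tau$ of semisimple rigid braided categories, not
necessarily finite, $\bigoplus_\lambda X_\lambda^*\otimes\tau(X_\lambda)$ is a
commutative algebra, whose product is non-zero in every channel allowed by
fusion. Because of the sign in \eqref{newbraid}, our algebra is supercommutative
for the original braiding, with parity $|\lambda|$. Its twist squares to one. It
is therefore a vertex superalgebra extending $X_0\otimes Y_0$ \cite{HKL,CKL,CMY}.

In case C the $X_\lambda$ are self-dual. In case A we replace $X^*_\lambda$ by
$X_\lambda$ using charge conjugation of $\widehat{gl}(n)$. The two auxiliary bosons
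then carry momentum $|\lambda|\,(1/\sqrt{n\psi},\,1/\sqrt{N\psi})$, and
\begin{equation}
\frac1{n\psi}+\frac1{N\psi}=\frac u{nN}=\gamma^2 .
\end{equation}
We call $\phi$ the boson along this direction. The orthogonal one has zero
momentum in every summand, and we remove it by taking its commutant. In both cases
we arrive at a vertex superalgebra
\begin{equation}
\cF=\bigoplus_{\lambda\in P_{n,N}}
L^\fa_\lambda\otimes\pi_{|\lambda|}\otimes L^\fb_{\lambda^t}.
\label{F}
\end{equation}

To compute its character, write $D_V(q)=\prod_{i\ge1}\det_V(1-q^ig)$ for a
representation $V$ of the torus. The Kac--Wakimoto formula \cite{KW88} reads
\begin{equation}
D_\fb(q)\,\ch L^\fb_\mu=\sum_{\nu\in\mu+pQ^\vee}
q^{\,u(\nu,\nu+2\rho)/(2p)}\,\chi_\nu(g),
\label{KW}
\end{equation}
where $Q^\vee$ is the coroot lattice and $\chi_\nu$ is Weyl's ratio of alternating
sums. At fixed $n$ and $N$, the right hand side depends on $u$ only through $q^u$.
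The same is true for $\fa$ and for the boson.

Now at $u=1$, with the same $n$ and $N$, the sum \eqref{F} is the classical
level-rank decomposition of Neveu--Schwarz free fermions \cite{Fr,Ha}. The fermions
span the space $M=\C^n\otimes\C^N$ in case C, while in case A the space $M$ is the
sum of $\C^n\otimes\C^N$ and its dual. Replacing $q$ by $q^u$ in the resulting
character identity gives
\begin{equation}
D_{\fa\oplus\fz\oplus\fb}(q)\,\ch\cF=D_{\fa\oplus\fz\oplus\fb}(q^u)\,
\prod_{i\ge1}\det\nolimits_M\bigl(1+q^{u(i-1/2)}g\bigr).
\label{chF}
\end{equation}

\medskip
{\em The third step is the reduction.} On ordinary $\hat\fb$-modules the BRST
cohomology defining $H_f$ vanishes outside ghost number zero \cite{Ar15}. Hence
$H_f$ is exact, $W$ is a quotient of the universal $W$-algebra, and
\begin{equation}
\cA=H_f(\cF)=\bigoplus_{\lambda\in P_{n,N}}
L^\fa_\lambda\otimes\pi_{|\lambda|}\otimes W_{\lambda^t}
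\end{equation}
is a vertex superalgebra. We must show that $\cA\cong L_k(\fg)$.

Under $\fc\oplus sl(2)$ one has $\fb=\bigoplus_{j=0}^{r-1}B_j\otimes\C^{2j+1}$, with
$B_0=\fc$. In case A, $B_j=gl(m)$ for $j\ge1$. In case C, $B_j$ is
$\Lambda^2\C^m$ for even $j$ and $S^2\C^m$ for odd $j$. In both cases
\begin{equation}
B_j\cong B_{r-j},\qquad 1\le j\le r-1 .
\label{B}
\end{equation}
From now on $g$ lies in the torus of $\fg_0$. By the Euler--Poincar\'e formula of
\cite{KRW}, $\ch W_\mu$ is obtained by substituting $gq^{-x}$ for $g$ on the right
of \eqref{KW} and dividing by
\begin{equation}
\prod_{j=0}^{r-1}\ \prod_{i\ge j+1}\det\nolimits_{B_j}(1-q^ig).
\label{DW}
\end{equation}
For $|q|<1$ both sides of \eqref{chF} converge on the whole complex torus, so we
may make the substitution there.

Consider first the fermionic product. The eigenvalues of $x$ on $\C^r$ run from
$1-\frac u2$ to $\frac u2-1$. The exponents $u(i-\frac12)-x$ therefore run once
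through the positive integers not divisible by $u$, and the product becomes the
numerator of \eqref{vac}. Next consider the quotient of $D_\fb(q^u)$ by \eqref{DW}.
It contains $\det_{B_j}(1-q^ig)^{-1}$ to a power equal to the coefficient of $q^i$
in
\begin{equation}
\frac{q^{j+1}}{1-q}-\frac{q^u}{1-q^u}\sum_{l=-j}^{j}q^l
=\frac{q^{j+1}-q^{u-j}}{(1-q)(1-q^u)} .
\end{equation}
This expression changes sign under $j\mapsto r-j$, so by \eqref{B} all factors with
$j\ge1$ cancel. For $j=0$ it is $\sum_{u\nmid i}q^i$, which gives the contribution
of $\fc$ to the denominator of \eqref{vac}. The remaining factor
$D_{\fa\oplus\fz}(q^u)/D_{\fa\oplus\fz}(q)$ gives that of $\fa\oplus\fz$. Thus
\begin{equation}
\ch\cA=\ch L_k(\fg).
\label{equal}
\end{equation}

\medskip
{\em The fourth step is the identification of the currents.} By \eqref{equal},
$\cA$ is graded by non-negative integers, and its weight zero space is spanned by
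the vacuum. Its weight one space $\cA_1$ is therefore a Lie superalgebra, with an
invariant form given by the double pole of the operator product. The even and odd
parts of $\cA_1$ have the characters of $\fg_0$ and $\fg_1$.

Among the even currents are those of $\fa$, at level $k$. The algebra $W$ contains
currents for $\fc$, with invariant form $\psi\tr_{\C^N}$ minus half the Killing form
of the centraliser of $x$ in $\fb$ \cite[Theorem 2.1]{KW04}. This centraliser is
$\bigoplus_jB_j$ as a $\fc$-module, so the level is $r(\psi-m)$ in case A and
$r(\psi-\frac m2)$ in case C. Both equal $rh^\vee/u=-k$. In case A there is also the
current $i\gamma^{-1}\partial\phi$, which has charge $j$ on $\pi_j$ and norm $nN/u$.
This is the norm, for the form $k\str$, of the element
${\rm diag}(m1_n,n1_m)/(m-n)$ of $\fz$, which has charges $\pm1$ on $\fg_1$. Since
$k\str$ is non-degenerate on $\fg_0$, all these currents are independent. By
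dimension, the even part of $\cA_1$ is $\fg_0$, with the form $k\str$.

We turn to the odd currents. The BRST differential $Q$ imposes the constraints
$J^a=\tr(fa)$ on the currents $J^a$, $a\in\fb$, of positive $x$-degree. The
non-negative modes of these currents annihilate $T$ and $T'$, viewed inside the
lowest weight spaces of $L^\fb_\square$ and its dual. Hence the states
$\xi\otimes e^{i\gamma\phi}\otimes v$ and $\xi'\otimes e^{-i\gamma\phi}\otimes v'$ of
$\cF$, tensored with the ghost vacuum, are $Q$-closed (omit the exponentials in
case C). Their classes are the fields \eqref{currents}, of weight one. We now show
that the double pole pairs them non-degenerately.

The associated variety of $L^\fb_0$ is $\{a\in\fb:({\rm ad}\,a)^{2u}=0\}$
\cite{Ar15}. It contains $f$, because $f^r=0$. Evaluation at $f$ on Zhu's
$C_2$-algebra thus defines a linear form $\epsilon$ on $L^\fb_0$ with
\begin{equation}
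\epsilon(|0\rangle)=1,\qquad
\epsilon(J^a_{-1}w)=\tr(fa)\,\epsilon(w),\qquad
\epsilon(J^a_{-i}w)=0\quad(i\ge2).
\label{eps}
\end{equation}
Setting the ghosts to zero extends $\epsilon$ to a homomorphism on the
$C_2$-algebra of the BRST complex of $L^\fb_0$. On this algebra $Q$ is a derivation.
It sends each generator into the ideal generated by the ghosts and the
$J^a-\tr(fa)$, so $\epsilon\circ Q=0$. We extend $\epsilon$ to the complex of $\cF$
through the projection of $\cF$ onto $|0\rangle\otimes|0\rangle\otimes L^\fb_0$, which
commutes with $Q$. The class of a cocycle $w$ of weight zero is then $\epsilon(w)$
times the vacuum.

The product in $\cF$ has a non-zero vacuum channel, and this channel is a tensor
product of intertwining operators. Let $\mathcal I$ be its $\hat\fb$ factor, and let
$h=h_\sigma+\frac{r-1}2$ be the lowest weight of $L^\fb_\square$. We normalise
$\mathcal I$ so that
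\begin{equation}
G(z)(v\otimes v'):=\epsilon\bigl(\mathcal I(v,z)v'\bigr)
=\sum_{d\ge0}z^{d-2h}\,G_d(v\otimes v'),\qquad
G_0(v\otimes v')=\langle v,v'\rangle,
\end{equation}
for all $v\in\C^N$ and $v'\in(\C^N)^*$. After projection, the other factors
contribute $C\langle\xi,\xi'\rangle z^{-2h_\Delta-2h_\phi}$ with $C\ne0$. Since
$h_\Delta+h_\phi+h=u/2$, the double pole comes from $d=u-2=r-1$.

The Sugawara construction gives $\psi L_{-1}v=\sum_aJ^a_{-1}(av)$, summed over an
orthonormal basis of $\fb$. Inserting this in $\mathcal I$ and using \eqref{eps}, we
obtain the Knizhnik--Zamolodchikov equation
\begin{equation}
\psi\,\partial_zG=G\circ\Bigl(f\otimes1+\frac1z\sum_aa\otimes a\Bigr).
\end{equation}
In terms of the coefficients,
\begin{equation}
G_d\circ(\psi d-K)=G_{d-1}\circ(f\otimes1),
\label{rec}
\end{equation}
where $K=2\psi h+\sum_aa\otimes a$ is half the Casimir operator of
$\C^N\otimes(\C^N)^*$. The eigenvalues of $K$ are among $0,N$ in case A and among
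$0,\frac N2,\frac N2+1$ in case C. They are integers, whereas $\psi d$ is not an
integer for $0<d<u$. So \eqref{rec} determines $G_d$ in this range.

For $d\ge1$ the matrix $f^d$ is traceless. In case C it lies in $sp(N)$ for odd $d$,
and in the orthogonal complement of $sp(N)$ in $sl(N)$ for even $d$. The form
$\langle f^dv,v'\rangle$ is therefore an eigenvector of $K$, with an integer
eigenvalue $K_d$. Solving \eqref{rec}, we find that the double pole of
$j_{\xi v}(z)\,j'_{\xi'v'}(w)$ has coefficient
\begin{equation}
\frac{C\,\langle\xi,\xi'\rangle\,\langle f^{r-1}v,v'\rangle}
{\prod_{d=1}^{r-1}(\psi d-K_d)} .
\label{pole}
\end{equation}
Now $f^{r-1}$ maps $T$ isomorphically onto the lowest eigenspace of $x$, which is
dual to $T'$. Hence \eqref{pole} is non-degenerate. The currents \eqref{currents}
therefore span a space of dimension $\dim\fg_1$, which is the whole odd part of
$\cA_1$.

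This odd part is isomorphic to $\fg_1$ as a $\fg_0$-module, since it has the same
character. An invariant skew form on $\fg_1$ is unique up to scale, so after
rescaling the odd currents the form on $\cA_1$ is $k\str$. The bracket of two odd
elements is then fixed by the identity $([y,y'],a)=(y,[y',a])$ for $a\in\fg_0$. So
$\cA_1\cong\fg$, and the currents obey the operator products of $\hat\fg$ at level
$k$. The subalgebra of $\cA$ which they generate has $L_k(\fg)$ as a quotient. By
\eqref{equal}, this subalgebra is all of $\cA$ and the quotient map is an
isomorphism. This proves \eqref{main} and \eqref{currents}.

Only the term $\lambda=0$ of \eqref{main} contains vacuum vectors for
$\hat\fa\oplus\hat\fz$, so the commutant is $W$. Finally, let $0\ne w\in W$. As $\cA$
is simple, it is spanned by the vectors $y_{(i)}w$ with $y\in\cA$ and $i\in\Z$. If $y$
lies in the term $\lambda$, so does $y_{(i)}w$. The vacuum is thus obtained from the
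term $\lambda=0$ alone, and so it lies in the ideal of $W$ generated by $w$. Hence
$W$ is simple, and the proof is complete.

\medskip
Let us look at some special cases. In case A, adding $N$ to every $\lambda_i$ adds
$n$ to every $\lambda^t_j$. This leaves $L^\fa_\lambda$ and $W_{\lambda^t}$ unchanged
and shifts the momentum of $\phi$ by $\sqrt{unN}$. The sum \eqref{main} therefore
collects into $N\binom{n+N-1}{n-1}$ terms, each with a theta function of the lattice
$\sqrt{unN}\,\Z$.

For $m=1$, $W$ is the principal $W$-algebra of $sl(u-1)$ or $sp(u-1)$ at a
non-degenerate admissible level, and so it is rational \cite{Ar15b}. If moreover
$\fg=sl(2|1)$, then $\psi=(u+1)/u$ and $W$ is the $\Z_{u-1}$ parafermion algebra
\cite{ALY}. There are $u(u-1)$ terms, and \eqref{weights} becomes
\begin{equation}
h_\Delta=\frac{3u}{4(u+1)},\qquad h_\phi=\frac u{4(u-1)},\qquad
h_\sigma=\frac{u-2}{2(u^2-1)} .
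\end{equation}
This is the representation of \cite{BHT} for all $u$, with the understanding that
two of the four currents carry the conjugate spin field.

For $sl(n|1)$ at $u=3$, the Ising model of \cite{BHT} is replaced by the Virasoro
minimal model $(3,n+2)$. For instance, the odd currents of
$\widehat{sl}(3|1)_{-4/3}$ have weight $\frac45+\frac14-\frac1{20}$. An example with
$m>1$ is $\widehat{sl}(3|2)_{-2/3}$. Here $W$ is the reduction of
$\widehat{sl}(4)_{-5/3}$ for two Jordan blocks of size two. It has $c_W=\frac97$, and
the twelve odd currents have weight $\frac47+\frac18+\frac{17}{56}$. When $u=2$ there
is no reduction, and \eqref{main} is the branching rule for the conformal embedding
of $\hat\fg_0$ in $\widehat{sl}(n|m)$ at $k=-h^\vee/2$ found in \cite{AMPP}.

Since $sl(n|m)\cong sl(m|n)$, the result can be applied in two ways to the same
vacuum module. Write $W(n,m)$ for the algebra $W$ of case A. Computing the
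commutant of $\hat\fg_0$ in both ways gives a duality between cosets of rectangular
$W$-algebras of $sl(mr)$ and $sl(nr)$,
\begin{equation}
{\rm Com}\bigl(\widehat{sl}(m),W(n,m)\bigr)\ \cong\
{\rm Com}\bigl(\widehat{sl}(n),W(m,n)\bigr),\qquad \gcd(u,n-m)=1 .
\end{equation}

Our argument says nothing about admissible levels other than \eqref{level}. It does
suggest an extension in another direction, because in case A the construction of
$\cF$ only needs $\gcd(u,n+N)=1$, and any nilpotent element may be used to reduce
it. Taking $n=1$, $N=u-2$ and the principal nilpotent leads to the $\Z_{u-2}$
parafermions and to two odd fields of weight $\frac32$. These are the ingredients of
the $N=2$ minimal model with $c=3(1-\frac2u)$, which points to a common origin for
the algebras $\Z_{u-1}$ and $\Z_{u-2}$ compared at the end of \cite{BHT}. We expect
the other reductions of $\cF$ to give $W$-superalgebras of type A at boundary
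level, but we have not proved this.

\begin{thebibliography}{99}
\bibitem{HT} M. Hayes and A. Taormina, Nucl. Phys. B 529 (1998) 588.
\bibitem{BHT} P. Bowcock, M. Hayes and A. Taormina, {\em Parafermionic
representation of the affine $\hat{sl}(2|1;\C)$ algebra at fractional level},
preprint DTP/98/5 (1998).
\bibitem{BFST} P. Bowcock, B. L. Feigin, A. M. Semikhatov and A. Taormina, Commun.
Math. Phys. 214 (2000) 495, hep-th/9907171.
\bibitem{CG} T. Creutzig and D. Gaiotto, {\em Vertex algebras for S-duality},
Commun. Math. Phys. 379 (2020) 785.
\bibitem{CFGR} T. Creutzig, J. Fasquel, N. Genra and D. Ridout,
{\em $\mathfrak{sl}_{2|1}$ minimal models I}, arXiv:2612.28584.
\bibitem{GR} D. Gaiotto and M. Rap\v c\'ak, {\em Vertex algebras at the corner},
JHEP 01 (2019) 160.
\bibitem{CL1} T. Creutzig and A. R. Linshaw, {\em Trialities of $W$-algebras},
Camb. J. Math. 10 (2022) 69.
\bibitem{CL2} T. Creutzig and A. R. Linshaw, {\em Trialities of orthosymplectic
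$W$-algebras}, arXiv:2102.10224.
\bibitem{CLNS} T. Creutzig, A. R. Linshaw, S. Nakatsuka and R. Sato, {\em Duality
via convolution of $W$-algebras}, arXiv:2203.01843.
\bibitem{CGL} T. Creutzig, N. Genra and A. R. Linshaw, {\em Ordinary modules for
vertex algebras of $\mathfrak{osp}_{1|2n}$}, J. Reine Angew. Math. 817 (2024) 1.
\bibitem{CH} T. Creutzig and Y. Hikida, {\em Rectangular $W$-(super)algebras and
their representations}, arXiv:1906.05868.
\bibitem{CHU} T. Creutzig, Y. Hikida and T. Uetoko, {\em Rectangular $W$-algebras
of types $so(M)$ and $sp(2M)$ and dual coset CFTs}, arXiv:1906.05872.
\bibitem{GK15} M. Gorelik and V. G. Kac, {\em Characters of (relatively) integrable
modules over affine Lie superalgebras}, Jpn. J. Math. 10 (2015) 135.
\bibitem{GK25} M. Gorelik and V. G. Kac, {\em (Quasi-)admissible modules over
symmetrizable Kac--Moody superalgebras}, arXiv:2512.00460.
\bibitem{KRW} V. G. Kac, S.-S. Roan and M. Wakimoto, {\em Quantum reduction for
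affine superalgebras}, Commun. Math. Phys. 241 (2003) 307.
\bibitem{KW17} V. G. Kac and M. Wakimoto, {\em A remark on boundary level
admissible representations}, arXiv:1612.07423.
\bibitem{CGY} T. Creutzig, T. Gannon and J. Yang, {\em Classification and VOA
reconstruction of braided fusion categories of type $\mathfrak{sl}_N$},
arXiv:2611.41450.
\bibitem{LW} J. Liu and X. Wang, {\em A Kazhdan--Lusztig correspondence at
admissible levels in type A}, arXiv:2611.39815.
\bibitem{KWe} D. Kazhdan and H. Wenzl, {\em Reconstructing monoidal categories},
Adv. Soviet Math. 16, Part 2 (1993) 111.
\bibitem{Bl} C. Blanchet, {\em Hecke algebras, modular categories and 3-manifolds
quantum invariants}, Topology 39 (2000) 193.
\bibitem{BB} A. Beliakova and C. Blanchet, {\em Modular categories of types B, C
and D}, Comment. Math. Helv. 76 (2001) 467.
\bibitem{Ar16} T. Arakawa, {\em Rationality of admissible affine vertex algebras in
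the category $\mathcal O$}, Duke Math. J. 165 (2016) 67.
\bibitem{CHY} T. Creutzig, Y.-Z. Huang and J. Yang, Commun. Math. Phys. 362 (2018)
827, arXiv:1709.01865.
\bibitem{Cr} T. Creutzig, {\em Fusion categories for affine vertex algebras at
admissible levels}, arXiv:1807.00415.
\bibitem{EP} P. Etingof and D. Penneys, {\em Rigidity of non-negligible objects of
moderate growth in semisimple braided categories}, arXiv:2412.17681.
\bibitem{CFKLN} T. Creutzig, J. Fasquel, V. Kovalchuk, A. R. Linshaw and
S. Nakatsuka, {\em Minimal $W$-algebras of $\mathfrak{so}_N$ at level minus one},
arXiv:2506.15605.
\bibitem{CKLR} T. Creutzig, S. Kanade, A. R. Linshaw and D. Ridout, {\em
Schur--Weyl duality for Heisenberg cosets}, Transform. Groups 24 (2019) 301.
\bibitem{CKM} T. Creutzig, S. Kanade and R. McRae, {\em Gluing vertex algebras},
Adv. Math. 396 (2022) 108174.
\bibitem{We88} H. Wenzl, {\em Hecke algebras of type $A_n$ and subfactors}, Invent.
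Math. 92 (1988) 349.
\bibitem{We90} H. Wenzl, {\em Quantum groups and subfactors of type B, C, and D},
Commun. Math. Phys. 133 (1990) 383.
\bibitem{HKL} Y.-Z. Huang, A. Kirillov Jr. and J. Lepowsky, Commun. Math. Phys. 337
(2015) 1143.
\bibitem{CKL} T. Creutzig, S. Kanade and A. R. Linshaw, {\em Simple current
extensions beyond semi-simplicity}, Commun. Contemp. Math. 22 (2020) 1950001.
\bibitem{CMY} T. Creutzig, R. McRae and J. Yang, {\em Direct limit completions of
vertex tensor categories}, Commun. Contemp. Math. 24 (2022) 2150033.
\bibitem{KW88} V. G. Kac and M. Wakimoto, Proc. Natl. Acad. Sci. USA 85 (1988) 4956.
\bibitem{Fr} I. B. Frenkel, in {\em Lie algebras and related topics}, Lecture Notes
in Math. 933 (1982) 71.
\bibitem{Ha} K. Hasegawa, {\em Spin module versions of Weyl's reciprocity theorem
for classical Kac--Moody Lie algebras}, Publ. RIMS 25 (1989) 741.
\bibitem{Ar15} T. Arakawa, {\em Associated varieties of modules over Kac--Moody
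algebras and $C_2$-cofiniteness of $W$-algebras}, Int. Math. Res. Not. (2015) 11605.
\bibitem{KW04} V. G. Kac and M. Wakimoto, Adv. Math. 185 (2004) 400.
\bibitem{Ar15b} T. Arakawa, {\em Rationality of $W$-algebras: principal nilpotent
cases}, Ann. of Math. 182 (2015) 565.
\bibitem{ALY} T. Arakawa, C. H. Lam and H. Yamada, {\em Parafermion vertex operator
algebras and $W$-algebras}, Trans. Amer. Math. Soc. 371 (2019) 4277.
\bibitem{AMPP} D. Adamovi\'c, P. M\"oseneder Frajria, P. Papi and O. Per\v se, {\em
Conformal embeddings in affine vertex superalgebras}, arXiv:1903.03794.
\end{thebibliography}

\end{document}
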